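# Knapsack and Partition Without Dense Subset Sum Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Jin and Mao gave a randomized $(1-\varepsilon)$-approximation for Knapsack in time $\tilde O(n+\varepsilon^{-11/5}/2^{\Omega(\sqrt{\log(1/\varepsilon)})})$. Their proof and the later, faster schemes rest on structure theorems for dense subset sums. We give a short, self-contained proof of the stronger deterministic bound $O(n\log n+\varepsilon^{-2}\log^3(1/\varepsilon))$. The algorithm is one dynamic program, and its analysis uses only the greedy algorithm and convexity. We also give an elementary proof of their second theorem, a deterministic $\tilde O(n+\varepsilon^{-5/4})$ scheme for Partition.

## 1. Introduction

In *Knapsack* we are given $n$ items with profits $p_i\in\mathbb N$ and weights $w_i\in\mathbb N$, and a capacity $W\in\mathbb N$. Here OPT is the largest profit of a set of weight at most $W$. In *Partition* we are given $n$ positive integers with sum $\sigma$, and OPT is the largest subset sum not exceeding $\sigma/2$. As in [DJM], a $(1-\varepsilon)$-approximation outputs a number in $[(1-\varepsilon)\mathrm{OPT},\mathrm{OPT}]$.

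We assume $\varepsilon\le1/2$ and use a word RAM whose words hold an input number and $\Omega(\log(n/\varepsilon))$ bits. Logarithms are binary, and $\tilde O$ hides powers of $\log(n/\varepsilon)$.

**Theorem 1.** *A deterministic algorithm finds a feasible Knapsack solution of profit at least $(1-\varepsilon)\mathrm{OPT}$ in time $O(n\log n+\varepsilon^{-2}\log^3(1/\varepsilon))$.*

**Theorem 2.** *Partition has a deterministic $(1-\varepsilon)$-approximation in time $\tilde O(n+\varepsilon^{-5/4})$.*

Theorem 1 implies the main theorem of [DJM], their Theorem 1.1. Theorem 2 is their Theorem 1.2.

### Previous results

For Knapsack, Rhee [R], Chan [C] and Jin [J] obtained the exponents $5/2$, $12/5$ and $9/4$ of $1/\varepsilon$. The proofs known to us that reach $11/5$ or better are the following.

| Source | Exponent | Main ingredients |
|---|---|---|
| Deng, Jin, Mao [DJM] | $11/5$, randomized | Dense subset sum theorems of [BW]; algorithms of [C, J]; random partitioning; Williams's $(\min,+)$-convolution |
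| Mao [M] | $2$ | Recursive use of the exchange lemma of [DJM], hence [BW]; algorithms of [C]; geometric sparsification |
| Chen, Lian, Mao, Zhang [CLMZ1] | $2$ | A proximity theorem derived from [BW]; decompositions of the items and capacities; merging lemmas of [C] |
| Chen, Lian, Mao, Zhang [CLMZ2] | $1.981$, randomized, for polynomially bounded inputs | The decomposition of [CLMZ1]; truly subquadratic $(\min,+)$-convolution |

In work on exact algorithms, Vaughn [V] recently derived the additive-combinatorial input to such proximity theorems from Kneser's theorem. That shortens one ingredient, but does not replace the approximation machinery built on it.

For Partition, the exponent $5/4$ is due to [DJM] and independently to Wu and Chen [WC]. The best bound is $\tilde O(n+1/\varepsilon)$ [CLMZ3]. It uses a theorem of Szemerédi and Vu, deterministic sparse convolution, and derandomized color coding.

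### What is new

Our contribution is the proofs. We do not improve the best running times.

For Knapsack we use no additive combinatorics, proximity theorem, number theory or randomness, and no black box beyond the textbook greedy algorithm. Let $E\approx1/\varepsilon$, scale OPT to about $E^2$, and let class $j$ consist of the items with profit in $[jE,(j+1)E)$. The proof combines three observations.

1. We may interpolate between subsets of a class that differ by one swap. Undoing this loses $E$ in total, not $E$ per class.
2. With interpolation, the best ways to take $k$ items from class $j$ form a convex curve. Only a short piece near the greedy solution is needed.
3. Such a choice has profit at least $jkE$, so it can be handled on a profit grid of step $jk$. By convexity this costs $\tilde O(E^2/(jk))$, and $\sum_{jk\le E}E^2/(jk)=O(E^2\log^2E)$.

For Partition, a pigeonhole argument shows that averaging nearby numbers reduces any instance to $\tilde O(\varepsilon^{-1/2})$ numbers. The only black box is the FFT.

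**Borrowed ideas.** Convex convolution was used for Knapsack in [KP, C], and linear programming subproblems in [R]. The first observation is in the spirit of the Shapley–Folkman lemma and of Mao's non-accumulating rounding [M]. We trace our curves by a $k$-level walk [EW] with kinetic tournaments [BGH]. For Partition, treating the middle subset sums separately follows [GM, MWW, DJM]. Lemma 6 is essentially the two-level scheme of Bringmann and Nakos [BN], with the thinning idea of [KMPS]. We prove everything we need from these sources.

## 2. Knapsack

Discard items with $w_i>W$ or $p_i=0$, and assume that some item remains. A *fractional set* is a vector $x$ with entries in $[0,1]$. It has profit $p(x)=\sum p_ix_i$, weight $w(x)=\sum w_ix_i$ and size $|x|=\sum x_i$. We draw it as the point $(p(x),w(x))$, with weight on the vertical axis.

The *greedy order* lists items by nondecreasing $w_i/p_i$. It has two textbook properties.

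- **(G1)** Among fractional sets of a given profit, the fractional prefix of the greedy order has least weight.
- **(G2)** For any fractional set $x$, the longest prefix of weight at most $w(x)$ has profit at least $p(x)-\max_i p_i$.

### 2.1 Classes and chains

Let $E=\lceil10/\varepsilon\rceil$. Let $L$ be the larger of $\max_ip_i$ and the profit of the longest feasible prefix. By (G2), $L\le\mathrm{OPT}\le2L$. Multiply all profits by $E^2/(2L)$, so that
$$E^2/2\le\mathrm{OPT}\le E^2 .$$

For $0\le j\le E$, *class* $C_j$ consists of the items with profit in $[jE,(j+1)E)$. For $j\ge1$, round the profits in $C_j$ down to multiples of $j$. Each item stays in its class and loses at most a $1/E$ fraction of its profit. From now on $p$ denotes rounded profit, and each class is sorted in the resulting greedy order. A fixed optimal solution $S^*$ satisfies
$$\mathrm{OPT}-E\le p(S^*)\le E^2. \tag{1}$$

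A *chain* of class $j$ is a polygonal path, possibly a single point, such that:

- it is the graph of a convex function;
- its vertices are points $(p(S),w(S))$ of subsets $S\subseteq C_j$;
- consecutive vertices differ in profit by less than $E$.

For example, the prefixes of $C_0$ form a chain $\Gamma_0$. By (G1), every subset of $C_0$ lies on or vertically above $\Gamma_0$.

**Lemma 1 (rounding).** *Suppose $(y,w)$ is a sum of points on chains of distinct classes. Then greedy finds a set of items with weight at most $w$ and profit at least $y-E$.*

*Proof.* Write the point of class $j$ as $(1-\theta_j)A_j+\theta_jB_j$. Here $A_j,B_j\subseteq C_j$ are consecutive or equal vertices, named so that $w(A_j)\le w(B_j)$.

Start with $\bigcup_j A_j$, and regard "replace $A_j$ by $B_j$" as a new item. It has nonnegative weight and profit less than $E$. Discard the new items of nonpositive profit. On the remaining ones, $\theta$ is a fractional set of weight at most $w-\sum w(A_j)$ and profit at least $y-\sum p(A_j)$. Apply (G2) to it. ∎

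Call a pair $(j,k)$ of positive integers *relevant* if $jk\le E$ and $k\le|C_j|$. There are $O(E\log E)$ relevant pairs.

**Lemma 2 (chains).** *After $O(n\log n)$ preprocessing, we can compute a chain $\Gamma_{j,k}$ of class $j$ for each relevant pair, in time $O(E\log^2E)$ per pair, with the following property. For $j\ge1$, every nonempty $S\subseteq C_j$ with $p(S)\le E^2$ lies on or vertically above some $\Gamma_{j,k}$ with $jk\le p(S)/E$.*

*Proof.* **Construction.** Let $G_k$ consist of the first $k$ items of $C_j$. For a real parameter $\mu$, give item $i\in C_j$ the *key* $w_i-\mu p_i$. We maintain a set $K$ of $k$ items with the smallest keys. Initially $K=G_k$ and $\mu$ is the ratio $w_i/p_i$ of the $k$-th item, so members have keys $\le0$ and nonmembers have keys $\ge0$.

Increase $\mu$. Whenever the key of a nonmember is about to drop below that of a member, swap the two items. The entering item has the larger profit, so $p(K)$ grows by at least $j$ and by less than $E$. The two keys are equal at that moment, so the point of $K$ moves along a segment of slope $\mu$. Stop after $2E$ swaps, or earlier if no further swap will ever occur. In the latter case $K$ consists of $k$ most profitable items.

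Now restart from $G_k$ and do the same with $\mu$ decreasing, which moves the point to the left. The two paths together have nondecreasing slopes from left to right. They form the chain $\Gamma_{j,k}$.

Each point of this chain minimizes $w(x)-\mu p(x)$, for some $\mu$, over all fractional sets $x$ of size $k$ in $C_j$. In each direction from $p(G_k)$, the chain extends either by at least $2jE$ or as far as any such $x$ does. Hence
$$|x|=k\ \text{ and }\ |p(x)-p(G_k)|\le2jE\quad\Longrightarrow\quad x\text{ lies on or above }\Gamma_{j,k}. \tag{2}$$

**Covering.** Given $S$, let $z$ be the fractional prefix of $C_j$ with $p(z)=p(S)$. By (G1), $w(z)\le w(S)$. Say $z$ lies between $G_r$ and $G_{r+1}$, so that $r\le|z|\le r+1$.

Since $|S|$ is an integer, the segment from $z$ to the indicator vector of $S$ contains a vector $x$ of size $k\in\{r,r+1\}$. It has $p(x)=p(S)>0$ and $w(x)\le w(S)$. Thus $k\ge1$ and $jkE\le p(S)\le E^2$, so $(j,k)$ is relevant. Also $p(x)=p(z)$ differs from $p(G_k)$ by at most the profit of one item, which is less than $2jE$. By (2), $x$ lies on or above $\Gamma_{j,k}$, and therefore so does $S$.

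**Finding the swaps.** We describe increasing $\mu$; the other direction is symmetric. In preprocessing, split $C_j$ into at most $E$ *columns* of equal profit, each sorted by weight. The members of $K$ form a prefix of each column, so only the column's last member and first nonmember matter.

Keep two balanced knockout tournaments whose leaves are the columns in order of profit. One finds the member of largest key, and the other finds the nonmember of smallest key. A final match compares the two champions. Missing players forfeit, and ties are decided as they would be just after the current $\mu$.

Each match compares two linear functions of $\mu$, so we know when, if ever, its result will reverse. Each node stores the earliest such time in its subtree. Repeatedly advance $\mu$ to the next reversal, and replay that match and the $O(\log E)$ matches above it. A reversal of the final match is a swap, after which we replay the matches above the two changed columns.

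At a tournament node, all profits on the right exceed all profits on the left. While no column below the node changes, the right player's key minus the left player's key is therefore strictly decreasing in $\mu$. So the match reverses at most once in that period. A swap changes columns below only $O(\log E)$ nodes. Thus there are $O(E\log E)$ reversals in all, each costing $O(\log E)$. ∎

### 2.2 The dynamic program

The following fact is standard.

**Lemma 3.** *Given any sequence $f(0),\dots,f(B)$ and a convex sequence $g(0),\dots,g(C)$, all values $\min_{b+c=a}\,(f(b)+g(c))$ can be computed in time $O(m\log m)$, where $m=B+C+2$.*

*Proof.* Let $b(a)$ be the smallest optimal $b$ for $a$. Suppose $a<a'$ but $b=b(a)>b(a')=b'$. The numbers $a-b'$ and $a'-b$ lie between $a-b$ and $a'-b'$, so convexity gives
$$g(a-b')+g(a'-b)\le g(a-b)+g(a'-b').$$
Add $f(b)+f(b')$ to both sides. The right side is then the sum of the optima for $a$ and $a'$, so $b'$ is also optimal for $a$. This contradicts the choice of $b$, so $b(a)$ is nondecreasing.

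Find $b(a)$ for the middle $a$ by scanning. Then recurse on both halves, splitting the range of $b$ at $b(a)$. Each level of the recursion costs $O(m)$. ∎

For a chain $\Gamma$, let $\Gamma(y)$ be the least weight of a point on $\Gamma$ with profit at least $y$. This function is constant up to the lowest point of the chain, then follows the chain, and then is $+\infty$. In particular it is convex.

The algorithm stores pairs $(y,w)$ with $y\in\{0,\dots,E^2\}$, ignoring pairs of infinite weight. Let $T(y)$ be the least weight of a stored pair with profit at least $y$, or $+\infty$ if there is none. A binary tree of subtree minima supports insertions and queries in time $O(\log E)$.

> **Algorithm.**
>
> 1. Store $(y,\Gamma_0(y))$ for $y=0,\dots,E^2$.
> 2. For $j=1,\dots,E$:
>    - For each $k$ with $(j,k)$ relevant, use Lemma 3 to compute
>    $$R_k(a)=\min_{b+c=a,\ b,c\ge0}\big(T(b\cdot jk)+\Gamma_{j,k}(c\cdot jk)\big),\qquad 0\le a\le E^2/(jk).$$
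>    - After all $k$ have been processed, store all the pairs $(a\cdot jk,\,R_k(a))$.
> 3. Take the stored pair of largest profit $y^*$ among those of weight at most $W$. Trace back the chain points that produced it, and apply Lemma 1.

In step 2, both sequences are finite exactly on an initial range of indices. We apply Lemma 3 to those ranges.

### 2.3 Proof of Theorem 1

**Feasibility.** By induction, every stored pair $(y,w)$ comes from points on chains of distinct classes, with total profit at least $y$ and total weight $w$. By Lemma 1, the output is feasible and has profit at least $y^*-E$.

**Approximation.** Let $S_j=S^*\cap C_j$ and $U_j=S_0\cup\dots\cup S_j$. We claim that after round $j$, counting step 1 as round $0$, some stored pair $(y,w)$ satisfies
$$w\le w(U_j),\qquad (1-2/E)\,p(U_j)-1\le y\le p(U_j).$$

For $j=0$, take $y=\lfloor p(S_0)\rfloor$. For $j\ge1$, let $(y,w)$ be the pair for round $j-1$. If $S_j$ is empty, the same pair works. Otherwise take $k$ from Lemma 2 applied to $S_j$, and put
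$$b=\lfloor y/(jk)\rfloor,\qquad c=\lfloor p(S_j)/(jk)\rfloor .$$
Then $(b+c)jk\le p(U_j)\le E^2$ and $R_k(b+c)\le w+w(S_j)$. The two floors lose less than $2jk\le2p(S_j)/E$ in profit. This proves the claim.

The claim for $j=E$ and (1) give $y^*\ge\mathrm{OPT}-3E-1$. Since $\mathrm{OPT}\ge E^2/2$, the output has profit at least
$$\mathrm{OPT}-5E\ge(1-10/E)\,\mathrm{OPT}\ge(1-\varepsilon)\,\mathrm{OPT}.$$

**Time.** Sorting and step 1 take time $O(n\log n+E^2\log E)$. So does step 3, if we keep back pointers and each chain's list of swaps. Each $\Gamma_{j,k}$ has $O(E)$ vertices and is evaluated on its grid by one scan. Building the chains and running step 2 therefore takes time
$$\sum_{jk\le E}O\Big(E\log^2E+\frac{E^2}{jk}\log E\Big)=O(E^2\log^3E).$$

**Word size.** Reversal times and chain values are fractions that occupy $O(1)$ words. To keep their sums short too, round each weight down to a multiple of $1/(E+1)$ when it is stored. The approximation claim is unaffected. A pair undergoes at most $E+1$ roundings, each losing less than $1/(E+1)$, so the output has weight less than $W+1$. Its weight is an integer, and hence at most $W$. ∎

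## 3. Partition

Let $\mathcal S(X)$ be the set of subset sums of a multiset $X$. Two sets are *$\delta$-close* if every element of either one is within $\delta$ of an element of the other. These errors add under composition and under sumsets $A+B=\{a+b:a\in A,\ b\in B\}$.

The next lemma plays the role of the density lemma that [DJM] derive from [BW]. We need only small gaps, not an arithmetic progression, and for this the pigeonhole principle suffices.

**Lemma 4.** *Let $N\ge4$ and $1/g$ be powers of two with $g\ge32(\log N)/N^2$. Put $\lambda=16(\log N)/(Ng)$. Suppose a multiset $X\subset[1,2)$ with sum $\sigma$ has $N$ elements that are pairwise at least $g$ apart. Then every real $t$ with $\lambda\le t\le\sigma-\lambda$ is within $4/N$ of $\mathcal S(X)$.*

*Proof.* Since $(N-1)g<1$, the power of two $\kappa=8/(Ng)$ is an integer. For each $D=4/N,\,8/N,\dots,1$, choose $\kappa$ pairs from the $N$ separated elements, each with difference in $[2D/\kappa,D]$. All pairs, over all $D$, are to be disjoint.

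This can be done one pair at a time. We use at most $2\kappa\log N=\lambda\le N/2$ elements in total. So one of the $1/D$ intervals of length $D$ that partition $[1,2)$ always contains at least $ND/2\ge2$ unused separated elements. The outermost two differ by at most $D$, and by at least $(ND/2-1)g\ge NDg/4=2D/\kappa$.

Let $s\le\lambda$ be the sum of the smaller elements of the pairs. Let $Z$ list the pair differences in order of increasing $D$, followed by all unpaired elements of $X$. The subsets of $X$ that contain exactly one element of each pair have the sums $s+\mathcal S(Z)$. These run from $s$ to $\sigma-s$.

The differences chosen for $D$ add up to at least $2D$. Hence each term of $Z$ is at most $4/N$ or at most the sum of the earlier terms. By induction on the terms, consecutive elements of $\mathcal S(Z)$ differ by at most $4/N$. ∎

**Lemma 5 (reduction to few numbers).** *Let $0<\eta<1/2$, and let $X\subset[1,2)$ be a multiset of at most $n$ numbers with sum $\sigma$. In time $\tilde O(|X|)$ we can compute a multiset $Y$ of $\tilde O(\eta^{-1/2})$ positive numbers with sum $\sigma$ such that $\mathcal S(Y)$ is $\eta\sigma$-close to $\mathcal S(X)$.*

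Here and in Lemma 6, $\tilde O$ hides powers of $\log(n/\eta)$.

*Proof.* Let $N\ge4$ be the least power of two with $32(\log N)/N^2\le\eta$. Then $N=\tilde O(\eta^{-1/2})$. Cut $[1,2)$ into half-open cells of width $g$. Start with $g=1$, and halve $g$ until $g\le\eta$ or at least $2N$ cells are occupied. Fewer than $4N$ cells are then occupied.

Replace each number by the mean of the numbers in its cell. The resulting multiset $X'$ occupies the same cells and has the same sum. We show that $\mathcal S(X')$ is $\eta\sigma$-close to $\mathcal S(X)$.

If $g\le\eta$, every subset sum moves by at most $g|X|\le\eta\sigma$. Otherwise, taking every second occupied cell shows that Lemma 4 applies to both $X$ and $X'$. Consider a subset of either multiset, with sum $t$.

- If $\lambda\le t\le\sigma-\lambda$, the other multiset has a subset sum within $4/N$ of $t$.
- Otherwise the subset or its complement has at most $\lambda$ elements. The two totals agree, so the corresponding subset of the other multiset has sum within $\lambda g=16(\log N)/N$ of $t$.

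Both errors are at most $\eta N\le\eta\sigma$.

Finally, replace the $c$ copies of each value $x$ in $X'$ by $x,2x,\dots,2^{q-1}x$ and $(c-2^q+1)x$, where $q=\lfloor\log c\rfloor$. This preserves the set of subset sums and leaves $O(N\log 2n)$ numbers. ∎

**Lemma 6 (after [BN]).** *Given a multiset $Y$ of $m\le n$ positive numbers with sum at most $\sigma$, we can compute a set that is $3\eta\sigma$-close to $\mathcal S(Y)$ in time $\tilde O(m+\sqrt m/\eta)$.*

*Proof.* Put $\delta=\eta\sigma$, $I=[0,\delta]$ and $r=\lceil\sqrt m\rceil$. To keep the numbers short, first round them down to multiples of $\delta/m$, at an error of at most $\delta$. Split them into $r$ groups $Y_1,\dots,Y_r$ of at most $r$ numbers each, with sums $\sigma_1,\dots,\sigma_r$.

To *thin* a sorted set $A$, repeatedly delete the middle one of three consecutive elements that span at most $\delta$. This takes linear time and does not change $A+I$.

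For each group, start with $A_i=\{0\}$. For each $y\in Y_i$, replace $A_i$ by $A_i+\{0,y\}$ and thin it. The list always has $O(1+\sigma_i/\delta)$ elements, so all groups together take time $O(m+r/\eta)$. At the end $A_i+I=\mathcal S(Y_i)+I$. Substituting one group at a time gives
$$A_1+\dots+A_r+I=\mathcal S(Y_1)+\dots+\mathcal S(Y_r)+I .$$
So $\sum_iA_i$ is $\delta$-close to $\sum_i\mathcal S(Y_i)$.

Now round the elements of each $A_i$ down to multiples of $\delta/r$, at a total error of at most $\delta$. The rounded sets are encoded by $0/1$ polynomials whose degrees add up to at most $r/\eta$. Multiply these by FFT in a balanced binary tree, resetting nonzero coefficients to $1$ after each product. This gives their sumset in time $\tilde O(r/\eta)$. ∎

**Proof of Theorem 2.** Let $X$ be the input, with sum $\sigma$. If one number exceeds $\sigma/2$, then OPT is the sum of the others. Otherwise some prefix sum lies in $[\sigma/4,3\sigma/4]$. Since $\mathcal S(X)$ is symmetric about $\sigma/2$,
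$$\mathrm{OPT}=\sigma/2-\operatorname{dist}(\sigma/2,\mathcal S(X))\ge\sigma/4 .$$

Let $\eta=1/\lceil40/\varepsilon\rceil$. Delete the numbers below $\eta\sigma/n$, at an error of at most $\eta\sigma$. The others fall into $O(\log(n/\eta))$ ranges $[2^i,2^{i+1})$. Apply Lemma 5 to each range, scaled by $2^{-i}$, and scale back. The errors add up to at most $\eta\sigma$, and $m=\tilde O(\eta^{-1/2})$ numbers remain.

Lemma 6 now gives a set $A$ that is $5\eta\sigma$-close to $\mathcal S(X)$. The total time is $\tilde O(n+\eta^{-5/4})$. Output
$$\sigma/2-\operatorname{dist}(\sigma/2,A)-5\eta\sigma .$$
This number lies in $[\mathrm{OPT}-10\eta\sigma,\ \mathrm{OPT}]$, and $10\eta\sigma\le\varepsilon\sigma/4\le\varepsilon\,\mathrm{OPT}$. ∎
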